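\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\ep}{\epsilon}

\title{Merging Singularities in Rough Potentials\\ and the Painlev\'e V Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For real analytic one-cut regular $V$, Claeys and Fahs expressed the partition function of the ensemble $|\det(M^2-tI)|^\alpha e^{-n\Tr V(M)}dM$, as $n\to\infty$ and $t\to0$, in terms of the Painlev\'e~V equation. We determine how much regularity this expansion needs. Suppose that the equilibrium density is positive near $0$, with modulus of continuity $\omega$. If $\omega(h)=o(|\log h|^{-1/2})$, the expansion holds for all $\alpha>-1/2$, uniformly in the rate at which $t\to0$. This threshold is sharp, except for the integer values of $\alpha$ at which the Painlev\'e function is known to be elementary; for those, continuity suffices. For $t>0$ the potential can be any continuous confining function away from the origin. For $t<0$ we either assume a doubling condition or add one correction term, which cannot be omitted in general.

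\medskip\noindent\emph{Key words:} random matrices; Fisher--Hartwig singularities; Painlev\'e equations; Riemann--Hilbert problems; Hankel operators
\end{abstract}

\section{Introduction}

Let $V\colon\R\to\R$ be continuous, with $V(x)/\log(1+x^2)\to+\infty$ as $x\to\pm\infty$. We give the $n\times n$ Hermitian matrices the probability distribution proportional to
\begin{equation}\label{ensemble}
\big|\det\big(M^2-tI\big)\big|^{\alpha}e^{-n\Tr V(M)}dM,\qquad \alpha>-1/2,\quad t\in\R.
\end{equation}
The partition function of the eigenvalues is $\widehat Z_n(t)=Z_n[\,|x^2-t|^\alpha e^{-nV}]$, where
\[
Z_n[w]=\int_{\R^n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n w(x_j)\,dx_j .
\]
The two singularities $\pm\sqrt t$ of the weight collide at $t=0$. Claeys and Fahs \cite[Theorem~1.1]{CF} described $\widehat Z_n(t)/\widehat Z_n(0)$ by means of Painlev\'e~V functions, uniformly as $n\to\infty$ and $t\to0$. They assumed that $V$ is real analytic and one-cut regular, and that $\alpha>0$ if $t>0$. We remove these assumptions and find the exact modulus of continuity at which their formula stops being true.

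\subsection{Statement of results}

For a measure $\nu$, put $U^\nu(z)=\int\log|z-s|\,d\nu(s)$. Let $\mu_V$ be the equilibrium measure of $V$. Its support is compact, $U^{\mu_V}$ is continuous on $\C$, and after adding a constant to $V$ we have
\begin{equation}\label{EL}
2U^{\mu_V}=V\quad\text{on }\supp\mu_V,\qquad 2U^{\mu_V}\le V\quad\text{on }\R.
\end{equation}
These conditions characterize $\mu_V$; see \cite[Chapter~I]{ST}.

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $V$ \emph{$\omega$-regular at $0$} if, in some neighborhood of $0$, the measure $\mu_V$ has a positive density $\psi_V$ with
\[
|\psi_V(x)-\psi_V(x')|\le C\omega(|x-x'|).
\]
Every density which is positive and continuous near $0$ satisfies this for some $\omega$.

We call $V$ \emph{doubling} if $\supp\mu_V$ is a finite union of intervals and, for some $C,\gamma>0$, the measure $\nu=\mu_V$ satisfies
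\begin{equation}\label{doubling}
C^{-1}\Big(\frac{|J'|}{|J|}\Big)^{1/\gamma}\le\frac{\nu(J')}{\nu(J)}\le C\Big(\frac{|J'|}{|J|}\Big)^{\gamma}\qquad\text{for all intervals }J'\subset J\subset\supp\nu .
\end{equation}
Every real analytic $V$ is doubling, whatever its number of cuts or singular points, because $\psi_V^2$ is then the positive part of a real analytic function \cite{DKM}.

\subsubsection*{Painlev\'e V functions}

As in \cite{CF}, we use two solutions $\sigma_\alpha^\pm$ of
\[
(s\sigma'')^2=\big(\sigma-s\sigma'+2(\sigma')^2+2\alpha\sigma'\big)^2-4(\sigma')^2(\sigma'+\alpha)^2 .
\]
Here $\sigma^-_\alpha$ is the function in \cite[Theorem~1.1]{CIK} with $\beta=0$, and $\sigma_\alpha^+(s)-\alpha^2/2+\alpha s/2$ is the function in \cite[Theorem~1.5]{CK} with $\alpha_1=\alpha_2=\alpha/2$, $\beta_1=\beta_2=0$. For $x>0$ let
\[
F^-_\alpha(x)=\int_0^x\frac{\sigma_\alpha^-(s)-\alpha^2}{s}\,ds,\qquad
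F^+_\alpha(x)=\int_0^{-ix}\frac{\sigma_\alpha^+(s)-\alpha^2+\alpha s/2}{s}\,ds .
\]
We need two consequences of the cited theorems. First, $x\frac{d}{dx}F_\alpha^\pm(x)$ is bounded on $(0,\infty)$. Second, let $D_n(\vartheta)$ be the $n\times n$ Toeplitz determinant with symbol $|2\cos\theta-2\cos\vartheta|^\alpha$. If $n\to\infty$ and $2n|\vartheta|\to x>0$, then
\begin{equation}\label{Toeplitz}
\log\frac{D_n(\vartheta)}{D_n(0)}\to\begin{cases}F_\alpha^+(x)&\text{for real }\vartheta,\\ F_\alpha^-(x)+\alpha x/2&\text{for imaginary }\vartheta.\end{cases}
\end{equation}
It was shown in \cite{CF} that $\sigma_\alpha^\pm$ is elementary for $\alpha\in\mathcal A^\pm$, where
\[
\mathcal A^-=\{0,1,2,\dots\},\qquad \mathcal A^+=\{0,2,4,\dots\}.
\]

\subsubsection*{Asymptotics for the partition function}

For $\pm t>0$, define the remainder $\mathcal R_n(t)$ by
\begin{equation}\label{expansion}
\log\frac{\widehat Z_n(t)}{\widehat Z_n(0)}=F_\alpha^\pm\big(4\pi n\psi_V(0)|t|^{1/2}\big)+n\alpha\int\log\Big|1-\frac t{x^2}\Big|\,d\mu_V(x)+\mathcal R_n(t).
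\end{equation}
For small $t>0$, the integral equals $\frac12\big(V(\sqrt t)+V(-\sqrt t)-2V(0)\big)$ by \eqref{EL}. In this notation, the theorem of Claeys and Fahs says that $\mathcal R_n(t)=\bigO(|t|^{1/2}+n^{-1})$ under their assumptions.

Let $\E$ denote expectation in \eqref{ensemble} with $\alpha=0$. Put $\Lambda_n(t)=0$ for $t>0$, and
\[
\Lambda_n(t)=\E\log\det\big(I-tM^{-2}\big)-n\int\log\Big(1-\frac t{x^2}\Big)d\mu_V(x)\qquad\text{for }t<0 .
\]

\begin{Thm}\label{main}
Let $\alpha>-1/2$, let $V$ be $\omega$-regular at $0$, and set
\[
\mathcal E_{n,t}=\omega\big(|t|^{1/2}+n^{-1}\big)+\omega\big(n^{-1}\big)^2\log\big(2+n|t|^{1/2}\big).
\]
There are $n_0$ and $t_0>0$ such that the following hold uniformly for $n\ge n_0$ and $0<|t|<t_0$.
\begin{enumerate}
\item If $V$ is doubling, then $\mathcal R_n(t)=\bigO(\mathcal E_{n,t})$.
\item In general, there is a sequence $\kappa_n\to0$, depending only on $V$, such that
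\[
\mathcal R_n(t)=\alpha\Lambda_n(t)+\bigO(\mathcal E_{n,t}+\kappa_n),\qquad \Lambda_n(t)=\bigO\big(\mathcal E_{n,t}+\kappa_nn|t|^{1/2}\big).
\]
\end{enumerate}
\end{Thm}

\begin{Remark}
For $\omega(h)=h$, part 1 gives the error $\bigO(|t|^{1/2}+n^{-1})$. So \cite[Theorem~1.1]{CF} holds with its original error term for every doubling potential whose density is positive and Lipschitz near $0$. This includes the range $t>0$, $-1/2<\alpha<0$ left open in \cite[Remark~1.3]{CF}. Part 2 shows that for $t>0$ the behavior of $V$ away from the origin is irrelevant. It also shows that $\mathcal R_n(t)\to0$ for any continuous positive density if $n^2t$ stays bounded. As in \cite{CF}, we do not evaluate $\widehat Z_n(0)$ itself.
\end{Remark}

\subsubsection*{Optimality}

Continuity of the density is not enough when $n^2|t|$ is large. The second term of $\mathcal E_{n,t}$ gives the exact obstruction.

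\begin{Thm}\label{sharp}
Fix $\alpha>-1/2$, a modulus $\omega$ and a sign $\pm$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every doubling $V$ which is $\omega$-regular at $0$, we have $\mathcal R_n(t)\to0$ as $n\to\infty$ and $t\to0$ with $\pm t>0$.
\item[(b)] Either $\omega(h)^2\log(1/h)\to0$ as $h\to0$, or $\alpha\in\mathcal A^\pm$.
\end{enumerate}
Moreover, suppose that $\omega(h)^2\log(1/h)\not\to0$. Then there are a doubling $V$, $\omega$-regular at $0$ and with $\supp\mu_V=[-1,1]$, and integers $n_k\to\infty$, such that for every $\alpha>-1/2$,
\begin{equation}\label{anomaly}
\mathcal R_{n_k}\big(n_k^{-1}\big)\to-\frac{\sin^2(\pi\alpha/2)}{4\pi^2},\qquad
\mathcal R_{n_k}\big({-}n_k^{-1/2}\big)\to\frac{\sin^2(\pi\alpha)}{16\pi^2}.
\end{equation}
\end{Thm}

The term $\Lambda_n$ cannot be dropped from Theorem \ref{main} either.

\begin{Prop}\label{global}
There is a potential $V$, with $\psi_V$ positive and analytic near $0$, for which $|\Lambda_n(t)|\to\infty$ along a sequence with $n\to\infty$ and $t\to0^-$.
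\end{Prop}

\begin{Remark}
Hankel determinants with fixed Fisher--Hartwig singularities were evaluated for the Gaussian potential in \cite{Kr}, for one-cut regular potentials in \cite{BWW,Ch}, and for multi-cut regular potentials in \cite{CFWW}. All these potentials are analytic. On the circle, \cite{Fahs} treats any number of merging singularities up to a bounded factor, and \cite{AN,CMNN} treat circular $\beta$-ensembles.

For non-analytic weights, the closest results that we know concern the orthogonal polynomials or the microscopic scale. The $\bar\partial$ method of \cite{MM} applies to potentials with two Lipschitz derivatives. The sine kernel is obtained in \cite{LL} when $\psi_V$ and $V'$ are locally continuous. The local process at a fixed singularity, for locally $C^2$ potentials, is described in \cite[Theorem~2.13]{HP}. For a fixed measure, kernel limits are characterized in \cite{ELW}. Formula \eqref{expansion} involves all scales between $n^{-1}$ and $|t|^{1/2}$, and the threshold in Theorem \ref{sharp} is not visible at any one of them.
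\end{Remark}

\begin{Remark}
We use the Riemann--Hilbert (RH) problem of \cite{FIK} and a differential identity of the kind used in \cite{CF,CIK}, but we open no lenses and build no global parametrix. The local parametrix is obtained from a Hankel operator of small norm, by the classical construction of Adamyan, Arov and Krein \cite{AAK}. The matching condition is replaced by bounds on Christoffel functions, which rest on Totik's method of discretizing potentials \cite{Totik}. The Painlev\'e functions are identified through \eqref{Toeplitz}.
\end{Remark}

\subsection{Outline}

Section \ref{sec:model} solves a model RH problem with a merely bounded jump. Section \ref{sec:OP} contains the RH problem for the orthogonal polynomials and constructs a local $g$-function. Theorem \ref{main} is proved in Section \ref{sec:asymp}, and Theorem \ref{sharp} and Proposition \ref{global} in Section \ref{sec:opt}.

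Throughout, $y=\Im z$, $n$ is large, and $c,C$ are positive constants independent of $n$ and $t$. We write $\sigma_1,\sigma_3$ for the Pauli matrices and $e_1=(1,0)^T$. By concavity, $\omega(uh)\le(1+u)\omega(h)$ for $u\geq0$, and $\omega(h)\ge ch$ for $h\le1$.

\section{Model RH problem}\label{sec:model}

For $\zeta\in\C_+$, let $\|\cdot\|_\zeta$ be the $L^2$ norm for the Poisson measure $\pi^{-1}\Im\zeta\,|s-\zeta|^{-2}ds$ on $\R$. The powers of $b_\zeta(z)=(z-\zeta)/(z-\bar\zeta)$ form an orthonormal basis, and we write $f=\sum_{k\in\mathbb Z}f_kb_\zeta^k$. The functions with $f_k=0$ for $k<0$ form a Hardy space $\mathcal H$ of analytic functions in $\C_+$, which does not depend on $\zeta$. For $f\in\mathcal H$,
\begin{equation}\label{Hardy}
f(\zeta)=f_0,\qquad 2i\Im\zeta\,f'(\zeta)=f_1,\qquad |f(z)|\le N(z,\zeta)\|f\|_\zeta,\qquad N(z,\zeta)=\frac{|z-\bar\zeta|}{2\sqrt{\Im z\,\Im\zeta}} .
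\end{equation}
Let $\Theta$ be a function on $\R$ such that
\begin{equation}\label{split}
|\Theta|=1,\qquad\Theta=\Theta_a+\Delta,\qquad\Theta_a\in H^\infty(\C_+),\qquad\|\Delta\|_\infty\le1/2 .
\end{equation}

\subsubsection*{RH problem for $P$}
\begin{itemize}
\item[(a)] The entries of $P(z)$ and of $\overline{P(\bar z)}$, $z\in\C_+$, belong to $\mathcal H$.
\item[(b)] $P_+=P_-\begin{pmatrix}\Theta&1\\0&\bar\Theta\end{pmatrix}$ almost everywhere on $\R$.
\item[(c)] $\det P$ is a non-zero constant.
\end{itemize}

Two solutions differ by a constant left factor. Indeed, after a M\"obius map their ratio is in $H^1$ on both sides of the unit circle and has no jump. Hence
\[
m(z)=\big(P^{-1}P'\big)_{11}(z),\qquad z\in\C_+,
\]
depends only on $\Theta$. Multiplying $\Theta$ by a constant $e^{i\theta}$ multiplies $P$ on the right by $e^{\pm i\theta\sigma_3/2}$ in $\C_\pm$, and does not change $m$.

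To construct a solution, fix $\zeta$ and define an antilinear operator on $\mathcal H$ by
\[
\mathsf Jf=-\sum_{k\ge1}\overline{(\Delta f)_{-k}}\;b_\zeta^k,\qquad\|\mathsf J\|\le\|\Delta\|_\infty .
\]
For $f,H\in\mathcal H$, comparing coefficients gives
\begin{equation}\label{AAK}
\bar H+\Theta f\in\mathcal H\iff\bar H+\Delta f\in\mathcal H\iff H=H(\zeta)+\mathsf Jf .
\end{equation}
Let $A=(I-\mathsf J^2)^{-1}1$ and $B=\mathsf JA$, so that $A=1+\mathsf JB$, $A(\zeta)=1$ and $B(\zeta)=0$. By \eqref{AAK}, the functions $\widetilde A=\bar A+\Theta B$ and $\widetilde B=\bar B+\Theta A$ lie in $\mathcal H$. Set
\[
P_\zeta(z)=\begin{pmatrix}\widetilde A&B\\ \widetilde B&A\end{pmatrix}(z),\qquad P_\zeta(\bar z)=\sigma_1\overline{P_\zeta(z)}\sigma_3,\qquad z\in\C_+ .
\]
Condition (b) follows by substitution. On $\R$ we have $\det P_\zeta=|A|^2-|B|^2$. This is a real $H^1$ function, hence a constant $W=\|A\|_\zeta^2-\|B\|_\zeta^2\in[3/4,16/9]$. So $P_\zeta$ is a solution.

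\begin{Lemma}\label{model}
Let $\Theta^0=\Theta_a^0+\Delta^0$ also satisfy \eqref{split}, and mark the associated objects by a superscript $0$. For $z\in\C_+$ put
\[
e(z)=\|\Delta\|_\infty+\|\Delta^0\|_\infty+|\Theta_a(z)|+|\Theta_a^0(z)|,\qquad \tilde e(z)=\|\Delta-\Delta^0\|_\infty+|\Theta_a(z)-\Theta^0_a(z)| .
\]
\begin{enumerate}
\item $|P_\zeta(z)|\le CN(z,\zeta)$, $|P_\zeta(z)-P^0_\zeta(z)|\le C\tilde e(z)N(z,\zeta)$, and $|W-W^0|\le C\|\Delta-\Delta^0\|_\infty$.
\item $y|m(z)-m^0(z)|\le Ce(z)\tilde e(z)$. Moreover, with coefficients taken at $\zeta=z$,
\begin{equation}\label{second}
2iy\,m(z)=-\mathcal Q_z(\Delta)+\bigO\big(\|\Delta\|_\infty^4+\|\Delta\|_\infty|\Theta_a(z)|\big),\qquad\mathcal Q_z(f)=\sum_{k\ge0}f_{-k}\overline{f_{-k-1}} .
\end{equation}
\item For $|x|\le1$ and $0<y\le1$, we have $\|P_{i,+}\|_{x+iy}\le C\exp\int_y^1\|\Delta\|_{x+is}\frac{ds}s$.
\end{enumerate}
\end{Lemma}

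\begin{proof}
By the Neumann series, $A$, $B$, $\bar A+\Delta B$ and $\bar B+\Delta A$ are bounded Lipschitz functions of $\Delta\in L^\infty$ with values in $(\mathcal H,\|\cdot\|_\zeta)$. Part 1 follows from this and \eqref{Hardy}.

As $\det P$ is constant, $m=-(P^{-1}P')_{22}=(\widetilde BB'-\widetilde AA')/W$. Take $\zeta=z$. Then $\widetilde A(z)=W$, so
\[
2iy\,m(z)=-(\mathsf J^2A)_1+W^{-1}\big(\Theta_a(z)+(\Delta A)_0\big)(\mathsf JA)_1 .
\]
For fixed $A$ and $W$, the right side is a bounded real-quadratic expression in $(\Delta,\Theta_a(z))$. Since $A$ and $W$ are Lipschitz in $\Delta$, the first claim of part 2 follows. Substituting $A=1+\bigO(\|\Delta\|_\infty^2)$ and $W=1+\bigO(\|\Delta\|_\infty^2)$ gives \eqref{second}.

For part 3, let $A,B$ be the entries of $P_i$, and let $H$ be $A+B$ or $i(A-B)$. Then $\bar H+\Theta H\in\mathcal H$. We apply \eqref{AAK} at an arbitrary point $\zeta$ and obtain
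\[
\|H-H(\zeta)\|_\zeta\le\|\Delta\|_\zeta|H(\zeta)|+\tfrac12\|H-H(\zeta)\|_\zeta .
\]
Hence $\|H\|_\zeta\le2|H(\zeta)|$ and $|H'(\zeta)|\le\|\Delta\|_\zeta|H(\zeta)|/\Im\zeta$. Now use Gr\"onwall's inequality between $x+i$ and $x+iy$, and the bound $|\widetilde A|,|\widetilde B|\le|A|+|B|$ on $\R$.
\end{proof}

\section{RH problem for orthogonal polynomials}\label{sec:OP}

The following fact will be used several times.

\begin{Lemma}\label{maxp}
Let $x\in\R$, and let $f$ be analytic for $|z-x|<a$, with $|f(z)|\le(a/|y|)^k$. Then $|f|\le C_k$ for $|z-x|\le a/2$.
\end{Lemma}

\begin{proof}
We may take $x=0$ and $k\in\mathbb N$. On the circle $|z|=b=3a/4$ we have $|z^2-b^2|=2b|y|$. Apply the maximum principle to $(z^2-b^2)^kf$.
\end{proof}

\subsection{RH problem and differential identity}\label{sec:Y}

Let $w$ be a positive continuous weight with finite moments up to order $2n-2$. Let $p_j$ be its orthonormal polynomials, and $k(z,z')=k_n(z,z';w)=\sum_{j<n}p_j(z)p_j(z')$. Recall that
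\begin{equation}\label{extremal}
k_n(z,\bar z;w)=\max_{\deg Q<n}|Q(z)|^2/\|Q\|_w^2,\qquad\|Q\|_w^2=\int|Q|^2w\,dx .
\end{equation}
The ensemble with partition function $Z_n[w]$ is determinantal, with kernel $K(x,x')=\sqrt{w(x)w(x')}\,k(x,x')$. We normalize the matrix of \cite{FIK} at $\pm i$ instead of at infinity:
\[
u_1(z)=\frac{(z+i)k(z,-i)}{\sqrt{k(i,-i)}},\qquad u_2(z)=\frac{(z-i)k(z,i)}{\sqrt{k(i,-i)}},
\]
\[
v_j(z)=\frac1{2\pi i}\int\frac{u_j(s)w(s)}{s-z}\,ds,\qquad Y=\begin{pmatrix}u_1&v_1\\u_2&v_2\end{pmatrix}.
\]
Then $Y$ is analytic off $\R$, and $Y_+=Y_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$, with boundary values attained in $L^2_{\rm loc}$.

\begin{Prop}\label{Yprop}
We have $\det Y=1/\pi$, and
\begin{equation}\label{CD}
k(z,z')=\frac{\det\big(Y(z')e_1,Y(z)e_1\big)}{2\pi i\,(z-z')\det Y},\qquad\int\frac{K(s,s)}{z-s}\,ds=\big(Y^{-1}Y'\big)_{11}(z).
\end{equation}
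For $|z|\le1$, we have $|u_j(z)|\le2k(z,\bar z)^{1/2}$ and $|v_j(z)|\le C|y|^{-1}k(z,\bar z)^{-1/2}$, with an absolute constant $C$.
\end{Prop}

\begin{proof}
The polynomials of degree at most $n$ which are orthogonal to all degrees at most $n-2$ form a two-dimensional space, with basis $u_1,u_2$. The antisymmetric function $(z-z')k(z,z')$ lies in this space in each variable. It is therefore a multiple of $u_1(z)u_2(z')-u_2(z)u_1(z')$, and evaluation at $(i,-i)$ shows that the multiple is $i/2$. The identity $\int k(z,s)w(s)ds=1$ now gives $\det Y=1/\pi$, and the first formula follows. For $\deg Q<n$, orthogonality gives
\begin{equation}\label{pull}
Q(z)v_j(z)=\frac1{2\pi i}\int\frac{Q(s)u_j(s)w(s)}{s-z}\,ds .
\end{equation}
Since $k(s,s)=\frac i2(u_1'u_2-u_2'u_1)$, the choices $Q=u_1'$ and $Q=u_2'$ yield the second formula. The bound on $u_j$ is the Cauchy--Schwarz inequality. Finally, $\|u_j/(s+i)\|_w=1$, so \eqref{pull} is at most $C\|Q\|_w/|y|$ in modulus. We conclude by \eqref{extremal}.
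\end{proof}

Let $\Omega_r=\{|z|<r,\ y>0\}$. We call $\rho$ \emph{admissible} if
\[
\rho(x)=\prod_{j=1}^{12}|x-\zeta_j|^{\alpha_j},\qquad\zeta_j\in\Omega_1,\qquad\alpha_j\in\R,\qquad|\alpha_j|\le20|\alpha|,\qquad\sum_j\alpha_j=2\alpha .
\]
We then put $S(z)=\frac12\sum_j\alpha_j\log(z-\bar\zeta_j)$. Thus $\rho=e^{2\Re S}$ on $\R$, and $\Re S=\bigO(\log(2/y))$ on $\Omega_1$. If $w=\rho w_n$ and the points $\zeta_j$ move while $w_n$ is fixed, \eqref{CD} gives the differential identity
\begin{equation}\label{diffid}
d\log Z_n[\rho w_n]=\sum_j\alpha_j\Re\Big(\big(Y^{-1}Y'\big)_{11}(\zeta_j)\,d\zeta_j\Big).
\end{equation}

\subsection{The local $g$-function}

\begin{Def}\label{gdef}
Let $w_n$ be positive continuous weights with $\int(1+|x|)^{2n-2+2\alpha}w_n\,dx<\infty$, and let $0<r\le1$. Functions $G_n$, analytic in $\Omega_r$ and continuous on its closure, are \emph{local $g$-functions} for $w_n$ if the following hold uniformly for large $n$.
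\begin{itemize}
\item[(G1)] $w_n=e^{-2\Re G_n}$ on $[-r,r]$. The harmonic function $\psi_n=-\frac1{\pi n}\Im G_n'$ is bounded on $\Omega_r$ and extends continuously to $[-r,r]$, where $\psi_n\ge c$ and $|\psi_n(x)-\psi_n(x')|\le C\omega(|x-x'|)$.
\item[(G2)] $\frac12\log k_n(z,\bar z;\rho w_n)=\Re G_n(z)+\bigO(\log(2/y))$, uniformly for $z\in\Omega_r$ and admissible $\rho$.
\end{itemize}
\end{Def}

Given an admissible $\rho$, let $q(x)=\prod_j(x-\bar\zeta_j)^{\lceil10|\alpha|\rceil}$. Then $|q|^2\rho^{\pm1}$ is uniformly bounded on compact subsets of $\R$, and $|q(z)|\ge y^{\deg q}$ on $\C_+$.

\begin{Lemma}\label{Cauchy}
The weights $w_n=(1+x^2)^{-n-\alpha}$ have the local $g$-functions $G_n(z)=(n+\alpha)\log(z+i)$, with $\omega(h)=h$.
\end{Lemma}

\begin{proof}
Condition (G1) is clear. If $\deg Q<n$, then $Qe^{S-G_n}$ is in $H^2(\C_+)$ with norm $\|Q\|_{\rho w_n}$. Its modulus at $z$ is thus at most $(4\pi y)^{-1/2}\|Q\|_{\rho w_n}$, which gives the upper bound in (G2). For the lower bound, use $Q=q(x)(x+i)^{n-1-\deg q}$ in \eqref{extremal}; it satisfies $|Q|^2\rho w_n\le C/(1+x^2)$.
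\end{proof}

The next result contains everything that we need to know about $V$ away from the origin. Let $g(z)=\int\log(z-s)\,d\mu_V(s)$.

\begin{Prop}\label{gprop}
Let $V$ be $\omega$-regular at $0$, and let $r$ be small. Then the weights $w_n=e^{-nV}$ have local $g$-functions $G_n=ng+h_n$ which do not depend on $\alpha$. Here $h_n$ is analytic for $|z|<2r$ and purely imaginary on $(-2r,2r)$, and
\[
\kappa_n:=n^{-1}\max_{|z|\le3r/2}|h_n'(z)|\to0 .
\]
Condition {\rm(G2)} also holds for $k_{n+j}$, for each fixed $j$. If $V$ is doubling, one can take $h_n=0$.
\end{Prop}

We begin with three estimates. Write $\mu=\mu_V$. A polynomial of degree at most $2n$ satisfies $|Q(x)|\le(C|x|)^{2n}\|Q\|_{L^2[2,3]}$ for $|x|\ge1$. By the growth of $V$, there is therefore $X\ge3$, with $\supp\mu\subset[-X,X]$, such that for each fixed $j$ and large $n$,
\begin{equation}\label{range}
\int_{|x|>X}|x|^j|Q|^2w_n\,dx\le\int_2^3|Q|^2w_n\,dx,\qquad\deg Q\le2n .
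\end{equation}

Next, let a closed set $F\subset[-X,X]$ contain the support of a measure $\nu$ and the zeros of a monic polynomial $Q$. Suppose that the counting function of the zeros is within $1$ of the distribution function of $\nu$. Integrating $s\mapsto\log\max\{|z-s|,\dist(z,F)\}$ by parts, we get
\begin{equation}\label{crude}
\big|\log|Q(z)|-U^\nu(z)\big|\le C\log\big(2+\dist(z,F)^{-1}\big),\qquad|z|\le2X .
\end{equation}

\begin{Lemma}\label{discrete}
Let $\nu$ have integer mass, be supported on an interval and satisfy \eqref{doubling}. Cut the interval into consecutive cells $J_k$ of mass $1$, with barycenters $\xi_k$, and let $Q(x)=\prod_k(x-\xi_k)$. Then
\[
c\,\frac{|x-\xi_k|}{|J_k|}\le|Q(x)|e^{-U^\nu(x)}\le C\,\frac{|x-\xi_k|}{|J_k|},\qquad x\in J_k,
\]
and $|Q|\le Ce^{U^\nu}$ on $\C$. The constants depend only on those in \eqref{doubling}.
\end{Lemma}

\begin{proof}
We have $\log|Q(x)|-U^\nu(x)=\sum_id_i$, where $d_i=\int_{J_i}\log\frac{|x-\xi_i|}{|x-s|}d\nu(s)$. The upper bound in \eqref{doubling} gives $\int_{J_i}\log^+\frac{|J_i|}{|x-s|}d\nu(s)\le C$ for all $x$. In particular $d_k=\log(|x-\xi_k|/|J_k|)+\bigO(1)$.

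Let $i>k$, and put $L_i=|J_{k+1}|+\dots+|J_i|\le|J_i|+\dist(x,J_i)$. Jensen's inequality gives $d_i\ge0$. Also $d_i\le C(|J_i|/L_i)^2$. This follows from Taylor's formula at $\xi_i$ if $\dist(x,J_i)\ge|J_i|$, and from the preceding integral bound otherwise. By \eqref{doubling},
\[
(|J_i|/L_i)^{1/\gamma}\le C/(i-k)\le C'(L_{k+1}/L_i)^\gamma .
\]
Hence $\sum_{i>k}d_i\le C\sum_{i>k}\frac{|J_i|}{L_i}(L_{k+1}/L_i)^{\gamma^2}$, which is bounded by comparison with $\int_1^\infty u^{-1-\gamma^2}du$. The terms $i<k$ are symmetric. The last claim follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gprop}]
Choose $r\le1/8$ so that the hypothesis on $\psi_V$ holds on $I=[-8r,8r]$. In this proof, $p_l$ and $k_l$ refer to $w_n$ unless another weight is shown, and $|l-n|$ is bounded.

\emph{Step 1: $k_l(x,x)w_n(x)\ge cn$ for $|x|\le4r$.} Let $\tau$ be Lebesgue measure on $[x-r,x+r]$. Choose $\theta\in[\frac14\min_I\psi_V,\frac12\min_I\psi_V]$ so that $\nu=n\mu|_I-\theta n\tau$ has integer mass. The density of $\nu$ is comparable to $n$. Let $Q_1$ be its polynomial from Lemma \ref{discrete}, and let $\xi$ be the zero in the cell containing $x$. The distance from $\xi$ to the ends of that cell is at least $c/n$.

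Let $\mu'=\mu|_{\R\setminus I}$. Let $Q_0$ be monic, with zeros at the points where the distribution function of $n\mu'$ first reaches $1,2,\dots$. The polynomial
\[
Q(s)=e^{\theta nU^\tau(x)}\frac{Q_0(s)Q_1(s)}{n(s-\xi)}
\]
has degree less than $l$. By Lemma \ref{discrete}, for real $s$,
\[
|Q(s)|e^{-nU^\mu(s)}\le\frac C{1+n|s-x|}\cdot e^{-\theta n(U^\tau(s)-U^\tau(x))}\cdot|Q_0(s)|e^{-nU^{\mu'}(s)},
\]
and the reverse inequality, with $c$ in place of $C$, holds at $s=x$.

The second factor is at most $1$, and at most $e^{-cn}$ for $|s|\ge6r$. By \eqref{crude}, the third factor is comparable to $1$ for $|s|\le6r$. It is at most $e^{o(n)}$ on $[-X,X]$, by $|Q_0(s)|\le|Q_0(s+i/n)|$, \eqref{crude} and the continuity of $U^{\mu'}$. Thus \eqref{EL} and \eqref{range} give $\|Q\|_{w_n}^2\le C/n$, while $Q(x)^2w_n(x)\ge c$. Now use \eqref{extremal}.

\emph{Step 2: the size of $p_n$ on the real line.} Write $xp_l=a_{l+1}p_{l+1}+b_lp_l+a_lp_{l-1}$. By \eqref{range}, $a_l,|b_l|\le C$. Let $\xi_i$ now be the zeros of $p_l$. Then $p_{l-1}/p_l=a_l\sum_i\tau_i/(z-\xi_i)$, with $\tau_i>0$ and $\sum\tau_i=1$. The Christoffel--Darboux formula reads
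\begin{equation}\label{kp}
k_l(z,\bar z)=a_l^2|p_l(z)|^2\sum_i\frac{\tau_i}{|z-\xi_i|^2}.
\end{equation}
For $u>0$, remove from $\R$ the intervals of radius $1/(nu)$ around the $\xi_i$. The integral of the sum in \eqref{kp} over the remaining set is at most $2nu$. So the sum exceeds $nu^2$ only on a set of measure at most $C/u$. By Step 1,
\[
a_l^2p_l^2w_n\ge cu^{-2}\quad\text{on }[-4r,4r],\text{ outside a set of measure at most }C/u .
\]
Taking $u$ to be a large constant and using $\int p_l^2w_n=1$, we find $a_l\ge c$. Letting $u$ vary, we find $\int_{-4r}^{4r}(p_n^2w_n)^{-1/4}dx\le C$. Therefore
\begin{equation}\label{entropy}
\int_{-4r}^{4r}e^{|f|/2}dx\le C,\qquad\text{where }f=\tfrac12\log\big(p_n^2w_n\big).
\end{equation}

\emph{Step 3: inserting $\rho$.} As $a_l\ge c$, the recurrence gives $|p_l(z)|^2\le Ck_l(z,\bar z)$ on $\Omega_1$. So all the $k_l(z,\bar z)$ are comparable there. By \eqref{kp}, they lie between $c|p_n(z)|^2$ and $Cy^{-2}|p_n(z)|^2$. By \eqref{range}, we have $\|qQ\|_{\rho w_n}\le C\|Q\|_{w_n}$ and $\|qQ\|_{w_n}\le C\|Q\|_{\rho w_n}$ for $\deg Q\le2n$. It follows from \eqref{extremal} that
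\[
c|q(z)|^2k_{l-\deg q}(z,\bar z)\le k_l(z,\bar z;\rho w_n)\le C|q(z)|^{-2}k_{l+\deg q}(z,\bar z).
\]
Hence (G2), for each $l$, reduces to
\begin{equation}\label{G2red}
\log|p_n(z)|=\Re G_n(z)+\bigO(\log(2/y)),\qquad z\in\Omega_r .
\end{equation}

\emph{Step 4: construction of $h_n$.} In $\C_+$ put
\[
H(z)=\frac1{\pi i}\int_{-4r}^{4r}\frac{f(s)}{s-z}\,ds,\qquad h_n=\log p_n-ng-H .
\]
The real part of $H$ is a Poisson integral. So \eqref{entropy} and Jensen's inequality give $|\Re H|\le2\log(1+C/y)$, which is \eqref{G2red}. They also give $|H'|\le Cy^{-2}$. By \eqref{EL}, $\Re h_n(\cdot+iy)\to0$ in $L^1(-4r,4r)$ as $y\to0$. Hence $h_n$ extends by reflection to $|z|<4r$. There $|h_n'|\le Cny^{-2}$, so $h_n'/n$ is bounded on $|z|\le2r$ by Lemma \ref{maxp}.

We claim that $p_n'/(np_n)\to g'$ in $\C_+$. Compress multiplication by $x$ to the polynomials of degree less than $n$. The resolvent of this compression has trace $p_n'(z)/p_n(z)$. The compression of $(z-x)^{-1}$ has trace $\E\Tr(z-M)^{-1}$. Both operators have norm at most $1/y$, and they agree on the hyperplane of polynomials vanishing at $z$. So the traces differ by at most $2/y$. The claim follows because the mean eigenvalue distribution converges weakly to $\mu_V$ \cite[Theorem~2.6.1]{AGZ}.

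Thus $h_n'/n\to0$ in $\C_+$, and $\kappa_n\to0$ by Vitali's theorem. Condition (G1) follows, since $-\pi^{-1}\Im g'$ is the Poisson integral of $\mu$.

\emph{Step 5: the doubling case.} We must prove \eqref{G2red} with $G_n=ng$. The function $(|p_n|e^{-nU^\mu})^{2/3}$ is continuous on the sphere, subharmonic off $\supp\mu$, and equal to $(p_n^2w_n)^{1/3}$ on $\supp\mu$. The harmonic measure of the complement of $\supp\mu$ at the point $i$ has a density with at most inverse square root singularities, hence in $L^{3/2}$. By Harnack's inequality, the density at $z\in\Omega_1$ is larger by at most a factor $C/y$. H\"older's inequality gives $(|p_n(z)|e^{-nU^\mu(z)})^{2/3}\le C/y$.

For the lower bound, apply Lemma \ref{discrete} to $\lfloor n\mu(J)\rfloor\mu|_J/\mu(J)$ for each component $J$ of the support. Let $Q$ be the product of the resulting polynomials. The potentials $U^{\mu|_J}$ are locally bounded, so $|Q|\le Ce^{nU^\mu}$ on $[-X,X]$, and $\|Q\|_{w_n}\le C$ by \eqref{range}. By \eqref{crude}, $|Q(z)|\ge cy^Ce^{nU^\mu(z)}$ on $\Omega_1$. Hence $k_{n+1}(z,\bar z)\ge cy^Ce^{2nU^\mu(z)}$, and Step 3 gives the lower bound on $|p_n(z)|$.
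\end{proof}

\section{Asymptotic analysis as $n\to\infty$ and $t\to0$}\label{sec:asymp}

Let $w_n$ be any weights with local $g$-functions $G_n$. We assume that $|t|$ is small and write
\[
\delta=|t|^{1/2},\qquad\ep=\omega(1/n),\qquad\ep_*=\omega(\delta+1/n),\qquad\lambda=\frac1{2\delta}\int_{-\delta}^\delta\psi_n\,dx,\qquad\eta=\frac L{n\lambda}.
\]
Here $L\geq1$ is a large constant, chosen after Lemma \ref{splitting}. We will use that, for fixed $C$ and large $n$,
\begin{equation}\label{power}
h^{1-C\ep}\le h+C'\ep,\qquad0<h\le1,
\end{equation}
which follows from the mean value theorem in the exponent.

\subsection{Moving the singularities off the real line}

We join the factors $|x|^{2\alpha}$ and $|x^2-t|^\alpha$ through factors $|x-z_1|^\alpha|x-z_2|^\alpha$. The pair $(z_1,z_2)$ runs along the polygonal path $\mathcal P$ given by
\begin{alignat*}{2}
&(0,0)\to(i\delta,i\delta)&&\text{if }t<0,\\
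&(0,0)\to(i\delta,i\delta)\to(-\delta+i\delta,\delta+i\delta)\to(-\delta,\delta)\qquad&&\text{if }t>0 .
\end{alignat*}
Put $v=\Im z_1=\Im z_2$ and $d(x)=1+n\min_j|x-z_j|$. All estimates below are uniform on $\mathcal P$. Define $\theta_z$, $f$ and $\rho$ by
\[
\theta_z(x)=\sum_{k=0}^6(-1)^k\binom6k\log|x-z-ik\eta|,\qquad f=\alpha(\theta_{z_1}+\theta_{z_2}),\qquad|x-z_1|^\alpha|x-z_2|^\alpha=\rho(x)e^{f(x)} .
\]
Then $\rho$ is admissible. Its points $\zeta_j$ are $z_1+ik\eta$ and $z_2+ik\eta$ for $1\le k\le6$, with exponents $(-1)^{k-1}\binom6k\alpha$.

Being a sixth difference, $\theta_z(x)$ is $\bigO(\eta^6|x-z|^{-6})$ for $|x-z|\ge\eta$. For $|x-z|\le\eta$ it equals $\log(|x-z|/\eta)+\bigO(1)$. Since $2\alpha>-1$, we obtain, for fixed $L$,
\begin{equation}\label{mass}
n\int_\R\big(|e^f-1|+|\theta_{z_1}|+|\theta_{z_2}|\big)\,d(x)^4\,dx\le C .
\end{equation}
The weight $\rho w_n$ will be treated through the RH problem, and the factor $e^f$ through a Fredholm determinant.

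\subsection{Splitting of the jump}

Extend $\psi_n$ continuously from $[-r,r]$ to $\R$ by constants. Let $\phi$ be the primitive of $2\pi n\psi_n$ which equals $-2\Im G_n$ on $[-r,r]$. Let $\phi^0$ be the affine function of slope $2\pi n\lambda$ which agrees with $\phi$ at $0$. On the third segment of $\mathcal P$, we let it agree with $\phi$ at both points $\pm\delta$ instead; this is possible by the choice of $\lambda$.

Every real $x$ lies within $Cd(x)/n$ of a point where $\phi=\phi^0$. Moreover $|x|\le d(x)/n+2\delta$ and $|\psi_n(x)-\lambda|\le C\omega(|x|+\delta)$. Therefore
\begin{equation}\label{phase}
|\psi_n(x)-\lambda|\le C\ep_*d(x),\qquad|\phi(x)-\phi^0(x)|\le C\ep_*d(x)^2 .
\end{equation}
Set
\[
\Sigma=e^{2i\Im S},\qquad\Theta=e^{i\phi}\Sigma,\qquad\Theta^0=e^{i\phi^0}\Sigma .
\]
Fix $\chi$ so that $\widehat\chi(\xi)=\int\chi(u)e^{-2\pi i\xi u}du$ is in $C_c^\infty(0,\infty)$ and equals $1$ near a compact interval containing all values of the $\psi_n$ on $\R$. Then $\chi$ is entire, and $|\chi(u+iu')|\le C_ke^{-cu'}(1+|u|)^{-k}$ for $u'\ge0$ and every $k$. Define
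\[
\Theta_a(z)=n\int\chi(n(z-s))\Theta(s)\,ds,\qquad\Delta=\Theta-\Theta_a,
\]
and define $\Theta_a^0$, $\Delta^0$ in the same way.

\begin{Lemma}\label{splitting}
With constants independent of $L$, we have on $\R$
\[
|\Delta|\le C\ep+C(L+d)^{-2},\qquad|\Delta^0|\le C(L+d)^{-2},\qquad|\Delta-\Delta^0|\le C\ep_*,
\]
and, for $z=x+iy\in\C_+$,
\[
|\Theta_a(z)|+|\Theta_a^0(z)|\le Ce^{-cny},\qquad|\Theta_a(z)-\Theta_a^0(z)|\le C\ep_*d(x)^2e^{-cny}.
\]
\end{Lemma}

\begin{proof}
The last two bounds follow from the decay of $\chi$, from \eqref{phase}, and from $|d(x-u/n)-d(x)|\le|u|$. Next,
\[
\phi(x-u/n)=\phi(x)-2\pi\psi_n(x)u+\bigO\big(\ep(1+|u|)^2\big).
\]
Since $\widehat\chi=1$ and $\widehat\chi\,'=0$ at $\psi_n(x)$ and at $\lambda$, this gives
\[
\Delta(x)=-e^{i\phi(x)}\Phi(x,\psi_n(x))+\bigO(\ep),\qquad\Delta^0(x)=-e^{i\phi^0(x)}\Phi(x,\lambda),
\]
where
\[
\Phi(x,\xi)=\int\chi(u)e^{-2\pi i\xi u}\Big(\Sigma\big(x-\tfrac un\big)-\Sigma(x)+\tfrac un\Sigma'(x)\Big)du .
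\]
We have $n|x-\zeta_j|\ge c(L+d(x))$, so $|\Sigma''|\le Cn^2(L+d)^{-2}$. Taylor's formula yields $|\Phi|+|\partial_\xi\Phi|\le C(L+d(x))^{-2}$. Together with \eqref{phase}, this proves the first three bounds.
\end{proof}

From now on, $L$ is any constant so large that $\eta\ge1/n$ and that $\Theta$ and $\Theta^0$ satisfy \eqref{split} for large $n$. The objects $P$, $m$, $P^0$, $m^0$ of Section \ref{sec:model} are then defined. Note that for $\alpha=0$,
\begin{equation}\label{free}
\rho=1,\qquad\Delta^0=0,\qquad P^0_\zeta=\begin{pmatrix}1&0\\e^{i\phi^0}&1\end{pmatrix}\text{ in }\C_+,\qquad m^0=0 .
\end{equation}

Let $z=\zeta_j$. Then $y$ is comparable to $v+1/n$, so $L+d\ge cny$ on $\R$ and $d(\Re z)\le Cny$. In the notation of Lemma \ref{model}, we get $e(z)\le C(\ep+(ny)^{-2})$ and $\tilde e(z)\le\min\{e(z),C\ep_*\}$. Considering the cases $(ny)^{-2}\le\ep$ and $(ny)^{-2}>\ep$ separately, we deduce that
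\begin{equation}\label{mm0}
|m(\zeta_j)-m^0(\zeta_j)|\le\frac C{v+1/n}\Big(\ep^2+\frac{\ep_*}{(1+nv)^2}\Big).
\end{equation}
The only term here which does not decay in $nv$ is quadratic in $\ep$. This is the source of the threshold in Theorem \ref{sharp}.

\subsection{Local parametrix at the origin}

Let $Y$, $k$ and $K$ belong to the weight $w=\rho w_n$. Put $G=G_n-S$ in $\Omega_r$ and $G(\bar z)=\overline{G(z)}$, and define
\[
T=Ye^{-G\sigma_3},\qquad R=TP_i^{-1}.
\]
On $(-r,r)$ we have $w=e^{-G_+-G_-}$ and $\Theta=e^{G_--G_+}$, so $T$ has the same jump as $P_i$. The boundary values of $R$ are attained in $L^1_{\rm loc}$ and agree. Hence $R$ is analytic for $|z|<r$.

Proposition \ref{Yprop}, (G2) and Lemma \ref{model}(1) give $|R|\le C|y|^{-C}$. By Lemma \ref{maxp}, $R$ is uniformly bounded on $|z|\le r/2$. Since $\det R=1/(\pi W)$, it follows that
\begin{equation}\label{Rbound}
R(z')^{-1}R(z)=I+\bigO(z-z'),\qquad|z|,|z'|\le r/3 .
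\end{equation}
We do not need $R$ to be close to a constant.

Lemma \ref{splitting} implies $\|\Delta\|_z\le C\ep+C(ny)^{-1/2}$. By Lemma \ref{model}(3),
\begin{equation}\label{growth}
\|P_{i,+}\|_z\le Cy^{-C\ep},\qquad z\in\Omega_1,\quad y\ge1/n .
\end{equation}
From $Y=RP_ie^{G\sigma_3}$ we now obtain
\begin{equation}\label{mean}
\big(Y^{-1}Y'\big)_{11}(z)=G_n'(z)-S'(z)+m(z)+\bigO\big(y^{-C\ep}\big),\qquad z\in\Omega_{r/4},\quad y\ge1/n .
\end{equation}

\subsection{The correlation kernel}\label{sec:kernel}

Let $\varphi=\phi+2\Im S$ and $\varphi^0=\phi^0+2\Im S$. For real $x$, let $\ell_x$ be the tangent line to $\varphi$ at $x$. Fix $\chi_0\in C_c^\infty(-5,5)$, real and equal to $1$ on $[-4,4]$. Define
\[
\Gamma_x(z)=-\frac i2\ell_x(z)-\frac1{2\pi}\int\chi_0(n(s-x))\frac{\varphi(s)-\ell_x(s)}{s-z}\,ds,\qquad\Gamma_x(\bar z)=\overline{\Gamma_x(z)},\qquad z\in\C_+,
\]
and define $\Gamma_x^0$ in the same way from $\varphi^0$. A function supported in an interval of length $10/n$, with Lipschitz constant $an$, has Cauchy integral $\bigO(a)$. So $|\varphi'|\le Cn$ and \eqref{phase} give, for $|z-x|<4/n$,
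\begin{equation}\label{Gamma}
|\Re\Gamma_x|+|\Re\Gamma_x^0|\le C,\qquad|\Gamma_x-\Gamma_x^0|\le C\ep_*d(x)^2 .
\end{equation}
On the diameter of this disk, $\Im\Gamma_{x,+}=-\varphi/2$. Therefore $\mathbf g_x=e^{\Gamma_x}Pe_1$ is analytic in the disk, for any solution $P$. If $|x|\le r/4$, so is $E_x=G-\Gamma_x$. Put
\[
\mathcal K(z,z')=\frac{\det\big(\mathbf g_{x'}(z'),\mathbf g_x(z)\big)}{2\pi i\,(z-z')\det P},\qquad|z-x|,\,|z'-x'|\le\frac1{2n},
\]
and define $\mathcal K^0$ likewise. These functions do not depend on the choice of $P$ and $P^0$.

\begin{Lemma}\label{kernel}
For all real $x,x'$ we have $|\mathcal K|+|\mathcal K^0|\le Cn$. If $|x|,|x'|\le r/4$, then
\begin{equation}\label{kcomplex}
k(z,z')e^{-E_x(z)-E_{x'}(z')}=\mathcal K(z,z')+\bigO(n\ep)=\mathcal K^0(z,z')+\bigO\big(n\ep_*d(x)^2d(x')^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
First take $P=P_i$, so that $Ye_1=e^{E_x}R\,\mathbf g_x$. By \eqref{growth} at $x+i/n$, \eqref{Hardy} and Lemma \ref{maxp}, we have $|\mathbf g_x|\le Cn^{C\ep}$ for $|z-x|\le2/n$. Then \eqref{CD} and \eqref{Rbound} give the first equality with error $\bigO(n^{C\ep})$. This is $\bigO(n\ep)$ by \eqref{power}.

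Next take $P=P_\zeta$ and $P^0=P^0_\zeta$ with $\zeta=x+i/n$, and put $D=1+n|x-x'|$. Lemmas \ref{model}(1), \ref{splitting} and \ref{maxp}, together with \eqref{Gamma}, give
\[
|\mathbf g_{x'}|+|\mathbf g_{x'}^0|\le CD,\qquad|\mathbf g_{x'}-\mathbf g^0_{x'}|\le CD\ep_*d(x')^2\qquad\text{for }|z'-x'|\le2/n .
\]
The same bounds hold at $x$ with $D=1$. So $(z-z')\mathcal K$ and $(z-z')\mathcal K^0$ are $\bigO(D)$ on the product of the two disks of radius $2/n$, and their difference is $\bigO(D\ep_*d(x)^2d(x')^2)$ there.

If $|z-z'|\ge1/(2n)$, then $D\le Cn|z-z'|$, and we may divide. Otherwise we use the maximum principle in $z$ on the disk of radius $1/(2n)$ around $z'$. This is allowed because the determinants vanish at $z=z'$.
\end{proof}

Taking $z=x$ and $z'=x'$, we find for $|x|,|x'|\le r/4$ that
\begin{equation}\label{kreal}
|K(x,x')|\le Cn,\qquad|K(x,x')-K^0(x,x')|\le Cn\ep_*d(x)^2d(x')^2 .
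\end{equation}
Here $K^0$ is the continuous version of
\[
e^{-i(\varphi^0(x)+\varphi^0(x'))/2}\,\frac{\det\big(P^0_+(x')e_1,P^0_+(x)e_1\big)}{2\pi i\,(x-x')\det P^0},
\]
and $|K^0|\le Cn$ on all of $\R^2$. Like $m^0$, the kernel $K^0$ is unchanged when a constant is added to $\phi^0$. For $\alpha=0$, both $\mathcal K^0$ and $K^0$ equal $\frac{\sin\pi n\lambda(z-z')}{\pi(z-z')}$, by \eqref{free}.

\subsection{Proof of Theorem \ref{main}}

\begin{Prop}\label{compare}
Let $(z_1,z_2)$ be the final point of $\mathcal P$. For $\pm t>0$,
\begin{equation}\label{master}
\log\frac{Z_n[\,|x^2-t|^\alpha w_n]}{Z_n[\,|x|^{2\alpha}w_n]}=\alpha\Re\big(G_n(z_1)+G_n(z_2)-2G_n(0)\big)+F_\alpha^\pm(4\pi n\lambda\delta)+\mathcal I+\bigO(\ep_*),
\end{equation}
where
\begin{equation}\label{Idef}
\mathcal I=\int_{\mathcal P}\sum_j\alpha_j\Re\big((m-m^0)(\zeta_j)\,d\zeta_j\big)=\bigO(\mathcal E_{n,t}).
\end{equation}
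\end{Prop}

\begin{proof}
The bound in \eqref{Idef} follows by integrating \eqref{mm0}.

\emph{The ends of the path.} At either end, $Z_n[e^f\rho w_n]/Z_n[\rho w_n]$ is the expectation of $\prod_ie^{f(x_i)}$ in the ensemble with kernel $K$. Outside $[-r/4,r/4]$ we have $f=\bigO(n^{-6})$. Replacing $f$ by $0$ there changes the expectation by a factor $1+\bigO(n^{-5})$, and turns it into
\[
\sum_{l\ge0}\frac1{l!}\int_{[-r/4,r/4]^l}\det\big(K(x_i,x_j)\big)_{i,j=1}^l\prod_{i=1}^l\big(e^{f(x_i)}-1\big)\,dx_i .
\]
This is at least $c$, by Jensen's inequality, \eqref{kreal} and \eqref{mass}. By \eqref{kreal} and Hadamard's inequality, replacing $K$ by $K^0$ one row at a time changes the $l\times l$ determinant by at most $l^{1+l/2}(Cn)^l\ep_*\prod_id(x_i)^4$. By \eqref{mass}, the sum changes by $\bigO(\ep_*)$. Extending the integrals to $\R^l$ then costs $\bigO(n^{-5})$. As $\ep_*$ is small,
\begin{equation}\label{ends}
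\log\frac{Z_n[e^f\rho w_n]}{Z_n[\rho w_n]}=\log\big|\det\big(I+(e^f-1)K^0\big)\big|+\bigO(\ep_*),
\end{equation}
where the Fredholm determinant is defined by its series.

\emph{Integration along the path.} Substitute \eqref{mean} into \eqref{diffid} and integrate over $\mathcal P$. The error term contributes $\bigO((\delta+1/n)^{1-C\ep})$, which is $\bigO(\ep_*)$ by \eqref{power}. The term $G_n'$ contributes the increment of $\sum_j\alpha_j\Re G_n(\zeta_j)$. We claim that
\begin{equation}\label{sixth}
\sum_{k=0}^6(-1)^k\binom6k\Re G_n(z_j+ik\eta)=\bigO(\ep),\qquad j=1,2 .
\end{equation}
Indeed, $\partial_y\Re G_n=\pi n\psi_n$ in $\Omega_r$. This harmonic function $\psi_n$ differs from the Poisson integral of its extended boundary values by a bounded harmonic function which vanishes on $(-r,r)$. The difference is smooth by reflection. Differentiating the Poisson kernel twice, we get $|\partial_y^2\psi_n|\le C\omega(y)y^{-2}$ on $\Omega_{r/2}$. So every third vertical difference of $\Re G_n$ with step $\eta$ is at most
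\[
Cn\int_{[0,\eta]^3}\frac{\omega(s_1+s_2+s_3)}{(s_1+s_2+s_3)^2}\,ds_1ds_2ds_3\le Cn\int_0^{3\eta}\omega(s)\,ds\le C\ep .
\]
This proves \eqref{sixth}. The contribution of $G_n'$ is thus the first term on the right of \eqref{master}, up to $\bigO(\ep)$.

We have now proved \eqref{master} with $F_\alpha^\pm(4\pi n\lambda\delta)$ replaced by
\[
\int_{\mathcal P}\sum_j\alpha_j\Re\big((m^0-S')(\zeta_j)\,d\zeta_j\big)+\Big[\log\big|\det\big(I+(e^f-1)K^0\big)\big|\Big]_{\rm start}^{\rm end}.
\]
The RH problem for $P^0$ is covariant under dilations. Rescaling $x$ by $n\lambda$ shows that this quantity has the form $\Xi^\pm(4\pi n\lambda\delta)$, for a function $\Xi^\pm$ which depends only on $\alpha$ and $L$. In particular, $\Xi^\pm$ does not depend on the weights.

\emph{Identification of $\Xi^\pm$.} We may assume that $L$ is also large enough for the weights $w_n=(1+x^2)^{-n-\alpha}$ of Lemma \ref{Cauchy}. For these weights, the substitution $x=\tan(\theta/2)$, $t=\tan^2(\vartheta/2)$ in Heine's formula gives
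\[
\frac{D_n(\vartheta)}{D_n(0)}=(1+t)^{-n\alpha}\,\frac{Z_n[\,|x^2-t|^\alpha w_n]}{Z_n[\,|x|^{2\alpha}w_n]} .
\]
Fix $s>0$ and choose $\delta$ so that $4\pi n\lambda\delta=4(n+\alpha)\arctan\delta=s$. As $n\to\infty$, we have $2n|\vartheta|\to s$, $(1+t)^n\to1$ and $\mathcal E_{n,t}\to0$. The first term on the right of \eqref{master} tends to $0$ if $t>0$, and to $\alpha s/2$ if $t<0$. Comparison with \eqref{Toeplitz} gives $\Xi^\pm(s)=F_\alpha^\pm(s)$.
\end{proof}

Now take $w_n=e^{-nV}$ and $G_n=ng+h_n$ from Proposition \ref{gprop}. Then $\lambda=\psi_V(0)+\bigO(\ep_*+\kappa_n)$. Since $x\frac d{dx}F_\alpha^\pm$ is bounded and $\Re h_n=0$ on the real line, \eqref{master} becomes
\begin{equation}\label{Rformula}
\mathcal R_n(t)=2\alpha\Re h_n(i\delta)\,\mathbf 1_{t<0}+\mathcal I+\bigO(\ep_*+\kappa_n).
\end{equation}
This proves part 1 of Theorem \ref{main}, where $h_n=0$ and $\kappa_n=0$. It also proves part 2 for $t>0$. Since $|\Re h_n(i\delta)|\le n\kappa_n\delta$, it remains to show that
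\begin{equation}\label{Lam}
\Lambda_n(t)=2\Re h_n(i\delta)+\bigO(\mathcal E_{n,t}),\qquad t<0 .
\end{equation}

We use the estimates of this section with $\alpha=0$. For $z\in\{0,i\delta\}$, write
\[
\log|x-z|=\theta_z(x)+\sum_{k=1}^6(-1)^{k-1}\binom6k\log|x-z-ik\eta| .
\]
The integral $\int\log(|x-iu|/|x|)\,dx=\pi u$ is linear in $u\ge0$, so $\int\theta_z\,dx=0$. As $K^0(x,x)=n\lambda$, it follows from \eqref{kreal} and \eqref{mass} that $\E\sum_i\theta_z(x_i)=\bigO(\ep_*)$. For $1\le k\le6$, we integrate the second formula of \eqref{CD} from $ik\eta$ to $i\delta+ik\eta$, using \eqref{mean}, \eqref{mm0} and $m^0=0$. This gives
\[
\E\sum_i\log\frac{|x_i-i\delta-ik\eta|}{|x_i-ik\eta|}=\Re\big(G_n(i\delta+ik\eta)-G_n(ik\eta)\big)+\bigO(\mathcal E_{n,t}).
\]
Summing over $k$ and using \eqref{sixth}, we find
\[
\E\log\det\big(I-tM^{-2}\big)=2\Re\big(G_n(i\delta)-G_n(0)\big)+\bigO(\mathcal E_{n,t}).
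\]
This is \eqref{Lam}, and Theorem \ref{main} is proved. \qed

\section{Optimality of the assumptions}\label{sec:opt}

\subsection{Proof of Theorem \ref{sharp}: (b) implies (a)}

Let $V$ be doubling, so that $G_n=ng$. If $\omega(h)^2\log(1/h)\to0$, then $\mathcal E_{n,t}\to0$ and Theorem \ref{main} applies. The same is true for any $\omega$ along sequences with $n\delta$ bounded. The case $\alpha=0$ is trivial. Passing to subsequences, we may thus assume that $\alpha\in\mathcal A^\pm$ is positive and that $n\delta\to\infty$.

We then have $|x^2-t|^\alpha=\prod_{j=1}^\alpha|x-\xi_j|^2$. For $t<0$ all $\xi_j$ equal $i\delta$, and for $t=0$ they equal $0$. For $t>0$, half of them equal $\delta$ and half equal $-\delta$. We use the classical formula (see \cite{SF})
\begin{equation}\label{BH}
Z_n\Big[e^{-nV}\prod_{j=1}^\alpha|x-\xi_j|^2\Big]=c_n\,\frac{\det\big(k(\xi_i,\bar\xi_j)\big)_{i,j=1}^\alpha}{\prod_{i<j}|\xi_i-\xi_j|^2},\qquad k=k_{n+\alpha}\big(\cdot,\cdot\,;e^{-nV}\big),
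\end{equation}
where $c_n$ does not depend on the $\xi_j$, and coinciding points are handled by continuity. The analysis of $Y$ in Section \ref{sec:asymp} used the number of particles only through (G2). So it applies to this $k$, with $\rho=1$. Below, $C_0$ and $C_\pm$ are positive constants depending only on $\alpha$.

At the start of $\mathcal P$ we have $d(0)=1$ and $E_0(0)=nU^{\mu_V}(0)+\bigO(\ep)$. By \eqref{kcomplex}, the kernel $(n\lambda)^{-1}k(z,z')e^{-E_0(z)-E_0(z')}$ converges to the sine kernel in the variables $n\lambda z$, $n\lambda z'$. The convergence is uniform in a complex neighborhood of $0$, so all derivatives converge. The confluent determinant of the sine kernel is positive, being a Gram determinant of monomials. Hence
\[
\widehat Z_n(0)=c_ne^{2n\alpha U^{\mu_V}(0)}(n\lambda)^{\alpha^2}\big(C_0+o(1)\big).
\]

For $t>0$ we argue in the same way at the end of $\mathcal P$, where $d(\pm\delta)=1$. The rescaled off-diagonal blocks in \eqref{BH} tend to $0$, because $n\delta\to\infty$. This gives
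\[
\widehat Z_n(t)=c_ne^{n\alpha(U^{\mu_V}(\delta)+U^{\mu_V}(-\delta))}(n\lambda/\delta)^{\alpha^2/2}\big(C_++o(1)\big).
\]

For $t<0$, Lemmas \ref{model}(1) and \ref{splitting} and \eqref{free} show that $P_{i\delta}\to I$ uniformly on $|z-i\delta|\le\delta/2$. For $z,z'$ in this disk, \eqref{CD}, \eqref{Rbound} and \eqref{growth} give
\[
k(z,\bar z')e^{-ng(z)-n\overline{g(z')}}=\frac{1+o(1)}{2\pi i(\bar z'-z)}+\bigO\big(\delta^{-C\ep}\big)=\frac{1+o(1)}{2\pi i(\bar z'-z)} .
\]
Rescaling by $\delta$ and using Cauchy's determinant, we obtain
\[
\widehat Z_n(t)=c_ne^{2n\alpha U^{\mu_V}(i\delta)}\delta^{-\alpha^2}\big(C_-+o(1)\big).
\]

Put $s=n\psi_V(0)\delta$, $c_+=\alpha^2/2$ and $c_-=\alpha^2$. Since $\lambda\to\psi_V(0)$, we have shown that
\[
\mathcal R_n(t)=\log(C_\pm/C_0)-c_\pm\log s-F_\alpha^\pm(4\pi s)+o(1).
\]
The same formula holds for a Gaussian potential, with $\delta$ rescaled so that $s$ is unchanged. For that potential, $\mathcal R_n\to0$ by Theorem \ref{main}. So the right side tends to $0$. \qed

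\subsection{Proof of Theorem \ref{sharp}: (a) implies (b)}

It suffices to prove \eqref{anomaly}, since the two limits vanish only for $\alpha\in\mathcal A^+$ and $\alpha\in\mathcal A^-$ respectively. We make the density oscillate with period equal to the mean spacing of $n_k$ eigenvalues.

\subsubsection*{Construction of the potential}

Choose integers $n_k$, with $n_1$ large and $n_{k+1}\ge n_k^4$, such that $\omega(1/n_k)\ge c\ep_k$, where $\ep_k=(\log n_k)^{-1/2}$. Let $0\le\beta_k\le1$ be smooth, with $|\beta_k^{(j)}|\le Cn_k^{j/2}$ for $j=1,2$, and such that
\[
\beta_k(x)=1\ \text{ if }\tfrac12n_k^{-1/2}\le|x|\le2n_k^{-1/4},\qquad\beta_k(x)=0\ \text{ unless }\tfrac14n_k^{-1/2}\le|x|\le4n_k^{-1/4}.
\]
The supports of the $\beta_k$ are disjoint. Let $\psi_0$ be a probability density on $[-1,1]$ which is $\sqrt{1-x^2}$ times a smooth positive function and equals $1$ near $0$. Put
\[
\psi=\psi_0+\sum_k\frac{\ep_k}{2\pi n_k}\big(\beta_k(x)\sin2\pi n_kx\big)',\qquad V(x)=2U^{\psi\,dx}(x)+\dist(x,[-1,1])^2 .
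\]
For large $n_1$, the function $\psi$ is a probability density comparable to $\sqrt{1-x^2}$. By \eqref{EL}, $\psi_V=\psi$, and $V$ is doubling.

Let $\omega_0$ be a modulus equal to $(\log(1/h))^{-1/2}$ for small $h$. The $k$th term of the sum has modulus of continuity at most $C\ep_k\min\{1,n_kh\}$. By concavity, this is at most $C\min\{\omega(h),\omega_0(h)\}$. As the supports are disjoint, $V$ is both $\omega$-regular and $\omega_0$-regular at $0$.

We apply Section \ref{sec:asymp} with the modulus $\omega_0$, with $G_n=ng$, and with $\widehat\chi=1$ on $[1/2,3]$. We fix $r$ so that $\psi_0=1$ on $[-8r,8r]$, and take $n_1$ so large that all $\beta_k$ are supported in $(-r,r)$. Let $n=n_k$, $\beta=\beta_k$, and $t=n^{-1}$ or $t=-n^{-1/2}$. Then $\ep^2=1/\log n$ and $\ep_*\to0$. By \eqref{Rformula},
\[
\mathcal R_n(t)=\mathcal I+o(1).
\]
By \eqref{mm0}, the horizontal segment of $\mathcal P$ and the parts where $nv\le\log n$ contribute $\bigO(\ep_*+\ep^2\log\log n)=o(1)$ to $\mathcal I$. From now on we consider the vertical segments, with $nv\ge\log n=\ep^{-2}$.

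\subsubsection*{The resonant part of the jump}

Up to an irrelevant constant,
\[
\phi(x)=\phi_<(x)+\ep\beta(x)\sin2\pi nx+\bigO(n^{-3}),
\]
where $\phi_<$ consists of $2\pi nx$ and the terms of index less than $k$. On the support of $\beta$ we have $\phi_<=2\pi nx$. Hence
\[
\Theta=e^{i\phi_<}\Sigma+\frac\ep2\beta\Sigma e^{4\pi inx}-\frac\ep2\beta\Sigma+\bigO(\ep^2).
\]
The map $\Theta\mapsto\Delta$ is linear and bounded on $L^\infty$. Since $\phi_<'/n$ has Lipschitz constant $\bigO(n^{1/4})$, the proof of Lemma \ref{splitting} shows that the first term contributes $\bigO(n^{-3/4}+(nv)^{-2})=\bigO(\ep^2)$ to $\Delta$. The function $\beta\Sigma$ has Lipschitz constant $\bigO(n^{1/2}+1/v)=\bigO(n\ep^2)$. So it can be taken out of the convolution with an error $\bigO(\ep^2)$. As $\widehat\chi(2)=1$ and $\widehat\chi(0)=0$, we get
\[
\Delta=-\frac\ep2\beta\Sigma+\bigO(\ep^2).
\]
By Lemma \ref{splitting}, $\|\Delta^0\|_\infty$, $\Theta_a(\zeta_j)$ and $\Theta^0_a(\zeta_j)$ are all $\bigO(\ep^2)$. Thus \eqref{second} gives
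\begin{equation}\label{res}
2iv\,(m-m^0)(\zeta_j)=-\frac{\ep^2}4\,\mathcal Q_{\zeta_j}(\beta\Sigma)+\bigO(\ep^3).
\end{equation}
The error term contributes $\bigO(\ep^3\log n)=o(1)$ to $\mathcal I$.

\subsubsection*{Evaluation of the integral}

The form $\mathcal Q_\zeta$ is Lipschitz on bounded sets for $\|\cdot\|_\zeta$, and is unchanged by constant unimodular factors. For real $a$, let $\Sigma_a(x)=e^{ia\arg(x-\bar\zeta)}$. Write $b_\zeta=e^{i\theta}$ with $0<\theta<2\pi$. Then $\Sigma_a$ is a unimodular constant times $e^{-ia\theta/2}$, whose coefficient of index $-k$ is $\frac{e^{-i\pi a}-1}{2\pi i(k-a/2)}$. Therefore
\begin{equation}\label{Qa}
a\,\mathcal Q_\zeta(\Sigma_a)=\frac{a\sin^2(\pi a/2)}{\pi^2}\sum_{k\ge0}\frac1{(k-a/2)(k+1-a/2)}=-\frac2{\pi^2}\sin^2\frac{\pi a}2 .
\end{equation}
For even integers $a$, the first and last expressions both vanish.

Let $\zeta$ be one of the $\zeta_j$. Moving a point of $\rho$ vertically by $\bigO(\eta)$ changes $\Sigma$ by $\bigO(1/(nv))$. The Poisson measure at $\zeta$ gives mass $\bigO(v/u)$ to the set $|x-\Re\zeta|>u$, and mass $\bigO(u/v)$ to an interval of length $u$. This yields the following estimates.
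\begin{itemize}
\item On the first segment, for $v\le n^{-1/2}$, we have $\|\beta\Sigma\|_\zeta\le C(n^{1/2}v)^{1/2}$.
\item On the first segment, for $n^{-1/2}\le v\le n^{-1/4}$,
\[
\|\beta\Sigma-\Sigma_{2\alpha}\|_\zeta\le C\big((n^{1/2}v)^{-1/2}+(n^{1/4}v)^{1/2}\big).
\]
\item On the third segment, where $\delta=n^{-1/2}$, there is a unimodular constant $c_0$ with
\[
\|\beta\Sigma-c_0\Sigma_\alpha\|_\zeta\le C\big((v/\delta)^{1/2}+(nv)^{-1}\big).
\]
Indeed, for $|x-\Re\zeta|\le\delta/2$ we have $\beta=1$, and the factor of $\Sigma$ due to the six points on the other side of the origin is constant up to $\bigO(v/\delta)$.
\end{itemize}
Each right side has a bounded integral against $dv/v$ over its range, so these errors contribute $\bigO(\ep^2)$ to $\mathcal I$.

On the vertical segments $d\zeta_j=i\,dv$. By \eqref{res} and \eqref{Qa}, a group of points of total exponent $a$, for which $\beta\Sigma$ is replaced by $\Sigma_a$, contributes
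\[
\frac{\sin^2(\pi a/2)}{4\pi^2\log n}\int\frac{dv}v
\]
to $\mathcal I$. For $t=-n^{-1/2}$ there is one group, with $a=2\alpha$, and $v$ increases from $n^{-1/2}$ to $n^{-1/4}$. For $t=n^{-1}$ there are two groups, with $a=\alpha$, and $v$ decreases from $n^{-1/2}$ to $n^{-1}\log n$. This proves \eqref{anomaly} and completes the proof of Theorem \ref{sharp}. \qed

\subsection{Proof of Proposition \ref{global}}

We use that the equilibrium measure can charge a set of Lebesgue measure zero, which the ensemble does not see at finite $n$. Let $\mathfrak C$ be the union of the middle-thirds Cantor set in $[2,3]$ and its reflection in $0$. Let $\mu$ be the average of the semicircle law on $[-1,1]$ and the even Cantor probability measure on $\mathfrak C$. Then $U^\mu$ is continuous. Let $\chi_1\ge0$ be even, continuous and compactly supported, with $\chi_1=0$ on $[-1,1]$ and $\chi_1=1$ on $\mathfrak C$. For a decreasing positive sequence $d_j$, put
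\[
V(x)=2U^\mu(x)+\dist(x,[-3,3])^2+\chi_1(x)\sum_{j\ge1}2^{-j}\min\{1,\dist(x,\mathfrak C)/d_j\}.
\]
By \eqref{EL}, $\mu_V=\mu$ for every choice of the $d_j$. We choose them inductively.

Let $V_k$ be obtained by replacing the minima with $j\ge k$ by $1$. It depends only on $d_1,\dots,d_{k-1}$. Since $V_k-2U^\mu$ is not constant on $\supp\mu$, we have $\mu_{V_k}\ne\mu$. Both measures are even, so the real analytic function $\delta\mapsto\int\log(x^2+\delta^2)\,d(\mu_{V_k}-\mu)$ is not constant on $(0,\infty)$. Choose $\delta_k,\delta_k'\in(0,1/k)$ at which it takes different values, and let
\[
f_k(x)=\log\frac{x^2+\delta_k^2}{x^2+\delta_k'^2}.
\]
This function is bounded and continuous, and the mean eigenvalue distribution for $V_k$ converges to $\mu_{V_k}$. So for some $n=n_k\ge k$,
\[
\Big|\E\sum_if_k(x_i)-n\int f_k\,d\mu\Big|>k
\]
in the ensemble with potential $V_k$.

As $d_k\to0$, the difference $V-V_k$ tends to $0$ boundedly and almost everywhere, uniformly in the choice of the later $d_j\le d_k$. By dominated convergence, the inequality also holds for $V$ once $d_k$ is small enough. For $V$, its left side is $|\Lambda_{n_k}(-\delta_k^2)-\Lambda_{n_k}(-\delta_k'^2)|$. One of these two values therefore exceeds $k/2$ in modulus. \qed

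\begin{thebibliography}{99}\small

\bibitem{AAK} Adamyan V.M., Arov D.Z., Krein M.G., Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and I.~Schur problems, \emph{Funct. Anal. Appl.} \textbf{2} (1968), 269--281.

\bibitem{AGZ} Anderson G.W., Guionnet A., Zeitouni O., \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{AN} Assiotis T., Najnudel J., Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.

\bibitem{BWW} Berestycki N., Webb C., Wong M.D., Random Hermitian matrices and Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} \textbf{172} (2018), 103--189.

\bibitem{Ch} Charlier C., Asymptotics of Hankel determinants with a one-cut regular potential and Fisher--Hartwig singularities, arXiv:1706.03579.

\bibitem{CFWW} Charlier C., Fahs B., Webb C., Wong M.D., Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities, arXiv:2111.08395.

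\bibitem{CMNN} Chhaibi R., M\'eliot P.-L., Najnudel J., Nikeghbali A., Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.

\bibitem{CF} Claeys T., Fahs B., Random matrices with merging singularities and the Painlev\'e V equation, \emph{SIGMA} \textbf{12} (2016), 031, arXiv:1508.06734.

\bibitem{CIK} Claeys T., Its A., Krasovsky I., Emergence of a singularity for Toeplitz determinants and Painlev\'e~V, \emph{Duke Math. J.} \textbf{160} (2011), 207--262, arXiv:1004.3696.

\bibitem{CK} Claeys T., Krasovsky I., Toeplitz determinants with merging singularities, \emph{Duke Math. J.} \textbf{164} (2015), 2897--2987, arXiv:1403.3639.

\bibitem{DKM} Deift P., Kriecherbauer T., McLaughlin K.T.-R., New results on the equilibrium measure for logarithmic potentials in the presence of an external field, \emph{J. Approx. Theory} \textbf{95} (1998), 388--475.

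\bibitem{ELW} Eichinger B., Luki\'c M., Woracek H., Necessary and sufficient conditions for universality limits, arXiv:2409.18045.

\bibitem{Fahs} Fahs B., Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities, \emph{Comm. Math. Phys.} \textbf{383} (2021), 685--730.

\bibitem{FIK} Fokas A.S., Its A.R., Kitaev A.V., The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} \textbf{147} (1992), 395--430.

\bibitem{Kr} Krasovsky I., Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, \emph{Duke Math. J.} \textbf{139} (2007), 581--619.

\bibitem{LL} Levin E., Lubinsky D.S., Universality limits in the bulk for varying measures, \emph{Adv. Math.} \textbf{219} (2008), 743--779.

\bibitem{HP} \emph{Loop equations characterize the Hua--Pickrell, Sine and Airy processes for all $\beta>0$}, preprint, arXiv:2612.46321.

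\bibitem{MM} McLaughlin K.T.-R., Miller P.D., The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, arXiv:0805.1980.

\bibitem{ST} Saff E.B., Totik V., \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{SF} Strahov E., Fyodorov Y.V., Universal results for correlations of characteristic polynomials: Riemann--Hilbert approach, \emph{Comm. Math. Phys.} \textbf{241} (2003), 343--382.

\bibitem{Totik} Totik V., \emph{Weighted approximation with varying weight}, Lecture Notes in Math., Vol.~1569, Springer, 1994.

\end{thebibliography}
\end{document}
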